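\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ak}{\mathcal A}
\newcommand{\Bk}{\mathcal B}
\newcommand{\Fk}{\mathcal F}
\newcommand{\Gk}{\mathcal G}
\newcommand{\Mk}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Multiple ergodic averages in independent bases]{Hausdorff dimension and multiple ergodic averages for multiplicatively independent integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

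\begin{abstract}
We study the multiple ergodic averages $\frac1n\sum_{k<n}\Phi(a_1^kx,\ldots,a_r^kx)$ for pairwise multiplicatively independent integers $a_i$. The numbers $x$ whose joint digit statistics are those of a given ergodic measure $\mu$ form a set of Hausdorff dimension $\max\{0,D(\mu)-r+1\}$, where $D$ is the Ledrappier--Young dimension. This leads to a variational formula for the multifractal spectrum, which is a lower bound everywhere and is exact in an explicit central range. We also find the Hausdorff and Minkowski dimensions of sets such as that of the numbers whose $k$-th binary and $k$-th ternary digits are never both odd.
\end{abstract}

\maketitle

\section{Introduction}

Sets of numbers described by their digits in one base $a$ are well understood. The dimension of a closed set invariant under $x\mapsto ax$ (mod 1), or of the set of generic points of an invariant measure, is an entropy divided by $\log a$. Much less is known when the description couples two expansions. Write $x_k^{(a)}=\lfloor a^kx\rfloor \bmod a$ for the $k$-th digit of $x$ in base $a$, and let
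$$
\Xi_{a,b}:=\bigl\{x\in[0,1):\ x^{(a)}_kx^{(b)}_k\ \mbox{is even for all}\ k\ge1\bigr\}.
$$
Up to a countable set, $\Xi_{2,4}$ is the multiplicative golden mean shift. Kenyon, Peres and Solomyak \cite{KPS} showed that its Hausdorff dimension is $0.8113\ldots$, less than the Minkowski dimension $0.8242\ldots$ found by Fan, Liao and Ma \cite{FLM}. Behind that example lies the problem of finding the dimension of the level sets of the {\bf multiple ergodic averages}
\begin{equation}\label{mea}
\frac1n\sum_{k=0}^{n-1}\Phi(a_1^kx,\ldots,a_r^kx).
\end{equation}
The papers \cite{KPS,PS,FSW,PSSS} deal with bases that are powers of one integer, and they split the digits into independent families along multiplicative orbits.

Here we treat bases that are {\bf multiplicatively independent}: $\log a_i/\log a_j$ is irrational for $i\ne j$. No splitting is available, since a change in one binary digit can alter all later ternary digits. The case of the bases $2$ and $3$ is among the open problems in Fan's survey \cite{Fan}. The simplest instance of our results is the following.

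\begin{prop}\label{prop-23}
We have
\begin{align*}
\dim_H(\Xi_{2,3})&=\log_2\bigl(2+2^{\log_32}\bigr)-1=0.8272\ldots,\\
\dim_M(\Xi_{2,3})&=\log_3(5/2)=0.8340\ldots
\end{align*}
\end{prop}

More generally, let $A$ be an $a\times b$ matrix of zeros and ones, with positive row sums $m_0,\ldots,m_{a-1}$. Put $|A|=\sum m_i$ and
$$
\Xi_A:=\bigl\{x\in[0,1):\ A\bigl(x_k^{(a)},x_k^{(b)}\bigr)=1\ \mbox{for all}\ k\ge1\bigr\}.
$$

\begin{theorem}\label{th-matrix}
Let $2\le a<b$ be multiplicatively independent. Suppose that $A(0,0)=1$ and
\begin{equation}\label{hyp}
\log_a\frac{|A|}{\max m_i}+\log_b\min m_i>1.
\end{equation}
Then
$$
\dim_H(\Xi_A)=\log_a\Bigl(\sum_{i=0}^{a-1}m_i^{\log_ba}\Bigr)-1,\qquad \dim_M(\Xi_A)=\log_b\frac{|A|}{a}.
$$
The two dimensions agree exactly when all the row sums are equal.
\end{theorem}

Up to a countable set, $\Xi_A$ is the intersection of a Bedford--McMullen carpet \cite{Bedf,McM} with the diagonal, and its two dimensions are those of the carpet minus one. This is what one expects of a typical line. The difficulty is that the line is prescribed.

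Upper bounds for prescribed lines go back to Furstenberg's intersection conjecture \cite{Furst}, which concerns product sets. It was proved by Shmerkin \cite{Sh} and Wu \cite{Wu}, reproved by Austin \cite{Au}, and extended to several bases by Corso and Shmerkin \cite{CS}. Algom \cite{Al} and Algom and Wu \cite{AW} bounded slices of carpets; their bounds exceed the value of $\dim_H(\Xi_A)$ above when the row sums differ. In the other direction, integers with all or almost all digits small in several bases were constructed in \cite{EGRS,CMS,BC}. Those constructions need larger digit sets than the dimension count suggests, and they do not produce the expected number of solutions.

\subsection{Variational principle for independent bases.}
Our main results concern arbitrary joint statistics in any number of bases. They are stated in Section 2, and they compare with the classical theory as follows. Here $D(\mu)$ is the Ledrappier--Young dimension and $s^+=\max\{s,0\}$.

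\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline & {\bf one base} & {\bf $r$ independent bases}\\ \hline\hline
generic points of an ergodic $\mu$ & $h(\mu)/\log a$ & $(D(\mu)-r+1)^+$\\ \hline
level set of an average & $\max h(\mu)/\log a$ & $(\max D(\mu)-r+1)^+$\\ \hline
\end{tabular}
\end{center}
\medskip

We prove the first formula for every ergodic measure. We prove the second as a lower bound for all levels, and as an equality in an explicit range of levels around the Lebesgue mean. Outside that range we obtain equality for almost every translate of the diagonal, but not for the diagonal itself.

\section{General results. Variational problem.}

Fix pairwise multiplicatively independent integers $2\le a_1<\cdots<a_r$, where $r\ge2$, and put
$$
d=r-1,\qquad b=a_r,\qquad \Ak_i=\{0,\ldots,a_i-1\},\qquad \Ak=\Ak_1\times\cdots\times\Ak_r.
$$
We view a point of $\Sigma=\Ak^\N$ as an array with $r$ rows, and denote the shift by $\sigma$. The {\bf line} with parameters $\theta\in\R^d$ and $t\in\T^d$ is given by
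$$
z_i(x)=a_i^{-\theta_i}x+t_i\quad(i\le d),\qquad z_r(x)=x,\qquad x\in[0,1).
$$
Let $\xi_{i,k}(x)$ be the $k$-th digit of $z_i(x)$ in base $a_i$. This defines $\xi(x)\in\Sigma$. For a $\sigma$-invariant probability measure $\mu$ and a continuous $\Phi:\Sigma\to\R^l$, let
$$
G(\mu)=\{x:\ \xi(x)\ \mbox{is generic for}\ \mu\},\qquad
E(\alpha)=\Bigl\{x:\ \tfrac1nS_n\Phi(\xi(x))\to\alpha\Bigr\},
$$
where $S_n\Phi=\sum_{k<n}\Phi\circ\sigma^k$. The averages (\ref{mea}) correspond to the diagonal $\theta=0$, $t=0$.

Let $h_i(\mu)$ be the entropy of the projection of $\mu$ to the first $i$ rows, with $h_0=0$, and define
$$
\gamma_i(\mu)=\frac{h_i(\mu)-h_{i-1}(\mu)}{\log a_i}\in[0,1],\qquad D(\mu)=\sum_{i=1}^r\gamma_i(\mu).
$$
For ergodic $\mu$ this is the dimension of the corresponding measure on $\T^r$, see \cite{KP}. We use the convention $\dim_H\emptyset=0$.

\begin{theorem}\label{th-gen}
For every line and every invariant $\mu$ we have $\dim_HG(\mu)\ge D(\mu)-d$. If $\mu$ is ergodic, then
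$$
\dim_HG(\mu)=(D(\mu)-d)^+.
$$
\end{theorem}

The function $D$ is a combination of the $h_i$ with positive coefficients, so it is affine and upper semicontinuous. Hence
$$
F(\alpha):=\max\Bigl\{D(\mu):\ \mu\ \mbox{invariant},\ \int\Phi\,d\mu=\alpha\Bigr\}
$$
is concave and upper semicontinuous (with $\max\emptyset=-\infty$). It is the spectrum of the weighted thermodynamic formalism \cite{BF}. For $f:\Sigma\to\R$, let $\osc_if$ be the largest change in $f$ caused by changing only row $i$.

\begin{theorem}\label{th-spec}
Let $\Phi:\Sigma\to\R^l$ be continuous.

{\rm (i)} For every line and every $\alpha$ we have $\dim_HE(\alpha)\ge F(\alpha)-d$.

{\rm (ii)} For every line,
\begin{equation}\label{spec}
\dim_HE(\alpha)=(F(\alpha)-d)^+
\end{equation}
whenever $\alpha$ maximizes $F+\langle\beta,\cdot\rangle$ for some $\beta\in\R^l$ with $\sum_i\osc_i\langle\beta,\Phi\rangle\le1$. If $\Phi$ is real, H\"older and not cohomologous to a constant, this includes all $\alpha$ in a neighborhood of the mean of $\Phi$ for the uniform measure.

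{\rm (iii)} For every $\theta$ and almost every $t$, formula (\ref{spec}) holds for all $\alpha$.
\end{theorem}

Exponential moments, by contrast, are governed by the ordinary topological pressure $P(f)$ of the shift on $\Sigma$.

\begin{theorem}\label{th-press}
Let $f:\Sigma\to\R$ be continuous, with $\sum_i\osc_if/\log a_i<1$. Then for every line,
$$
\lim_{n\to\infty}\frac1n\log\int_0^1e^{S_nf(\xi(x))}\,dx=P(f)-\log(a_1\cdots a_r).
$$
\end{theorem}

\subsection{Scheme of the proof. Two counting estimates.}
Put $\rho_i=\log b/\log a_i$, so that $\rho_1>\cdots>\rho_r=1$. Let $\rho=(\rho_1,\ldots,\rho_d)$, $\theta_r=0$ and
$$
k_i(n)=\lfloor\theta_i+n\rho_i\rfloor.
$$
We only consider $n$ for which all $k_i(n)\ge0$. An {\bf interval of level} $n$ is an interval $I=[jb^{-n},(j+1)b^{-n})\subset[0,1)$. The {\bf array of level} $n$ of a point $x$ consists of the digits $\xi_{i,k}(x)$ with $k\le k_i(n)$. Since $z_i(I)$ has length at most $a_i^{-k_i(n)}$, at most $2^d$ such arrays occur on $I$. Substituting $x=(j+x')b^{-n}$, we see that the remaining digits are those of $x'$ on the {\bf renormalized line}
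\begin{equation}\label{renorm}
\theta_i'=\theta_i+n\rho_i-k_i(n),\qquad t_i'=a_i^{k_i(n)}z_i(jb^{-n})\bmod1.
\end{equation}
Fix a coset $\Theta$ of the closure of $\Z\rho$ in $\T^d$, and identify $\T^d$ with $[0,1)^d$. A line is {\bf reduced} if $\theta\in\Theta$. For a suitable $\Theta$, all renormalizations of a given line are reduced.

There are about $b^{rn}$ conceivable arrays of level $n$, and about $b^n$ of them occur on the line. The next two propositions say that these behave like a random sample of density $b^{-dn}$. Fix numbers $s_1,\ldots,s_r\ge0$. A {\bf weight} for row $i$ is a function $w:\Ak_i\to[0,a_i^{-s_i}]$ with $\sum_jw(j)\le1$.

\begin{prop}\label{prop-up}
Suppose that $\sum s_i\ge d$. Fix $\eps>0$ and a finite family of weights for each row. If $n$ is large enough, then for every reduced line and every choice of $w_{i,k}$ from these families,
$$
\sum_\xi\ \prod_{i=1}^r\prod_{k\le k_i(n)}w_{i,k}(\xi_{i,k})\le b^{-n(d-\eps)},
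$$
where the sum is over the arrays of level $n$ that occur on the line.
\end{prop}

Given sets $E_{i,k}\subset\Ak_i$, call the digit $\xi_{i,k}$ {\bf allowed} if it lies in $E_{i,k}$, and {\bf forbidden} otherwise. Put $\Pi_n=\prod_i\prod_{k\le k_i(n)}|E_{i,k}|$.

\begin{prop}\label{prop-low}
Suppose that $\sum s_i>d$, and let $\eps>0$. If $n$ is large enough, then for every reduced line and all sets with $|E_{i,k}|\ge a_i^{s_i}$ there are at least $b^{-n(d+\eps)}\Pi_n$ intervals $I$ of level $n$ such that:

{\rm (a)} every array of level $n$ occurring on $I$ has at most $\eps n$ forbidden digits, none of them in row $r$;

{\rm (b)} the integer parts $\lfloor z_i(x)\rfloor$ are constant on $I$.
\end{prop}

It is essential that the weights and the sets may vary arbitrarily with $k$. The $k$-th digit in a smaller base is decided long before the $k$-th digit in a larger one. A constraint coupling them therefore becomes, on each short range of levels, a product constraint that depends on the position.

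Both propositions come from one fact, proved in Section 4. When we zoom in on a random point of the line and pass to a stationary limit, either the point gains no entropy or the intercept $t'$ has full dimension. The passage to the limit follows Furstenberg \cite{Furst}. The idea of exploiting the zero entropy of the slope is due to Wu \cite{Wu}; see also \cite{Au}. For $r\ge3$ we use a restricted projection theorem, a possibility raised in \cite{CS}. For constant weights, estimates like Proposition~\ref{prop-up} are in \cite{Sh,CS}.

For Proposition~\ref{prop-low} we choose digits at random whenever the current line has too few good continuations. If this happened often, the intercept would have full dimension. Concentration of measure shows that such an intercept does have many good continuations.

\section{Examples}

\begin{example}[two and three]
Let $a=2$, $b=3$ and $A=\left[\begin{smallmatrix}1&1&1\\1&0&1\end{smallmatrix}\right]$. Then $\Xi_A=\Xi_{2,3}$, and (\ref{hyp}) holds because $\log_2(5/3)+\log_32>1$. So Theorem~\ref{th-matrix} gives Proposition~\ref{prop-23}.

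Now let $E(\alpha)$ be the set of $x$ for which both digits are odd with frequency $\alpha$. Almost every $x$ has $\alpha=1/6$. For $y>0$ put $S=2+(2+y)^{\log_32}$, and define a law on pairs of digits by
$$
w_1=\Bigl(\frac2S,\,1-\frac2S\Bigr),\qquad w_2(\cdot\,|\,0)=\frac{(1,1,1)}3,\qquad w_2(\cdot\,|\,1)=\frac{(1,y,1)}{2+y}.
$$
Then $-\log_2w_1(i)-\log_3w_2(j|i)$ equals $\log_2S-\log_3y$ at $(1,1)$ and $\log_2S$ elsewhere. For $y\le4$ we have $w_1\le0.61$ and $w_2\le2/3$, and $-\log_20.61+\log_3(3/2)>1$. Theorem~\ref{th-gen} for the Bernoulli measure with this law, and Lemmas~\ref{lem-adapt} and \ref{lem-dim} below, give
$$
\dim_HE(\alpha)=\log_2S-\alpha\log_3y-1\qquad\mbox{for}\quad\alpha=\Bigl(1-\frac2S\Bigr)\frac y{2+y},\quad 0<y\le4.
$$
This covers all $\alpha\in(0,0.4]$.
\end{example}

\begin{example}[normal numbers]
Consider the numbers that are normal in base $10$ and whose $k$-th binary digit is the parity of their $k$-th decimal digit for a set of $k$ of density one. They are the generic points of a Bernoulli measure with $h_1=\log2$ and $h_2=\log10$. Hence they form a set of dimension $\log_{10}5$.
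\end{example}

\begin{example}[exponential sums]
For the averages of $e^{2\pi i(p2^k+q3^k)x}$, with $p,q\in\Z$, we have $\osc_i\langle\beta,\Phi\rangle\le2|\beta|$. Thus (\ref{spec}) holds wherever $F$ has a supporting plane of slope at most $1/4$, and Theorem~\ref{th-press} applies to $\langle\beta,\Phi\rangle$ for $|\beta|\le0.21$.
\end{example}

\section{The entropy of the intercept}

In this section and the next, logarithms and entropies are to base $b$. The letter $C$ denotes constants that depend only on the parameters being held fixed.

\subsection{A projection estimate.}
Fix $0<\kappa'<\kappa<d$. A measure $\nu$ on $\R^r$ is {\bf $\kappa$-Frostman} if $\nu(B(z,u))\le u^\kappa$ for all balls. For $0<\delta<1$, let $\Mk_\delta(\nu,e)$ be the supremum of the $\nu$-measures of unions of at most $\delta^{-\kappa'}$ tubes of radius $\delta$ parallel to the vector $e$. Multiplying the number or the radius of the tubes by a constant changes this quantity by at most a constant factor.

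\begin{theorem}[Gan, Guo and Wang \cite{GGW}]\label{th-GGW}
Let $\Gamma:[-1,1]\to\R^r$ be a smooth curve with $\det(\Gamma',\ldots,\Gamma^{(r)})\ne0$ everywhere, and let $e(s)\ne0$ be orthogonal to $\Gamma'(s),\ldots,\Gamma^{(d)}(s)$. There are $c,C>0$ such that every $\kappa$-Frostman measure $\nu$ on the unit ball satisfies
$$
\int_{-1}^1\Mk_\delta(\nu,e(s))\,ds\le C\delta^c\qquad(0<\delta<1).
$$
\end{theorem}

This is the hyperplane case of \cite[Theorem 2.1]{GGW}, in the form of the estimate displayed after it, with the sum over a $\delta$-net written as an integral. The details there are given for the moment curve, and the authors note that the proof applies to all such curves.

For two bases the theorem is elementary. By the Cauchy--Schwarz inequality, $\Mk_\delta^2$ is at most $\delta^{-\kappa'}$ times the $\nu\times\nu$-measure of the pairs with $z-z'$ within $2\delta$ of $\R e(s)$. The integral of that measure over $s$ is at most $C\iint\min\{1,\delta/|z-z'|\}\,d\nu\,d\nu\le C\delta^\kappa$.

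Let $d\theta$ be the Haar probability measure on $\Theta$, and let $e_\theta=(a_1^{-\theta_1},\ldots,a_d^{-\theta_d},1)$.

\begin{lemma}\label{lem-proj}
There are $c,C>0$ such that $\int_\Theta\Mk_\delta(\nu,e_\theta)\,d\theta\le C\delta^c$ for every $\kappa$-Frostman measure $\nu$ on $[0,1]^r$ and every $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
Each $\rho_i$, $i\le d$, is irrational, so the closure of $\Z\rho$ projects onto each coordinate circle. Its Lie algebra is a rational subspace, and therefore contains a rational vector $v$ with $0<|v_i|\le1$ for all $i$. By multiplicative independence, the numbers $\lambda_i=-v_i\log a_i$ $(i\le d)$ and $\lambda_r=0$ are distinct. Put
$$
e(s)=(e^{\lambda_is})_{i\le r},\qquad \Gamma'(s)=(c_ie^{-\lambda_is})_{i\le r},\qquad c_i=\prod_{j\ne i}(\lambda_i-\lambda_j)^{-1}.
$$
The determinant in Theorem~\ref{th-GGW} is a nonzero multiple of a Vandermonde determinant. The orthogonality condition holds because $\sum_ic_i\lambda_i^k=0$ for $0\le k<d$.

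For fixed $\theta$ and $|s|\le1$ we have $e_{\theta+sv}=\Delta e(s)$, where $\Delta$ is one of $3^d$ diagonal matrices with entries in $[b^{-2},b]$. Apply Theorem~\ref{th-GGW} to the images of $\nu$ under the maps $\Delta^{-1}$, rescaled by constants. This gives $\int_{-1}^1\Mk_\delta(\nu,e_{\theta+sv})\,ds\le C\delta^c$. Now integrate over $\theta$ and use the invariance of $d\theta$.
\end{proof}

\subsection{Stationary digit processes.}
Suppose that each position $(i,k)$ carries a {\bf label} from a fixed finite set. The labels will be the weights $w_{i,k}$ or the sets $E_{i,k}$. For a point on a reduced line, let $Z_n$ be the $r$-tuple of words formed by the digits with $k_i(n-1)<k\le k_i(n)$. Let $Y_n$ be the $r$-tuple of words formed by their labels.

The stationary version of this is a {\bf digit process}: a stationary sequence $(\theta(n),Y_n,Z_n)_{n\in\Z}$ in which $\theta(n)\in\Theta$, $\theta(n+1)=\theta(n)+\rho \pmod 1$, and the $i$-th words of $Y_{n+1}$ and $Z_{n+1}$ have length $\lfloor\theta_i(n)+\rho_i\rfloor$. By unique ergodicity, $\theta:=\theta(0)$ has law $d\theta$. We write $Y$ for the whole two-sided sequence of labels, $Z_1^K=Z_1\ldots Z_K$, and $X_n$ for the last entry of $Z_n$, which is a single digit in base $b$.

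Let $z(n)\in[0,1]^r$ be the point with digits $Z_{n+1}Z_{n+2}\ldots$, and define the {\bf intercept}
\begin{equation}\label{intercept}
t(n)=\pi_{\theta(n)}(z(n)),\qquad\mbox{where}\quad\pi_\theta(z)=(z_i-a_i^{-\theta_i}z_r)_{i\le d}\in\T^d.
\end{equation}
Prescribing the first $k_i(K)$ digits of the $i$-th coordinate in base $a_i$, for each $i\le d$, divides $\T^d$ into {\bf cells}. Their sides are comparable to $b^{-K}$. Let $\tau_K$ be the cell containing $t(0)$. The word $Z_1^K$ confines $z(0)$ to a closed box with sides comparable to $b^{-K}$, so
\begin{equation}\label{bounded}
H(\tau_K\,|\,\theta,Z_1^K)\le C.
\end{equation}

\begin{prop}\label{prop-core}
For an ergodic digit process, put $h=\lim\frac1KH(Z_1^K|\theta,Y)$. Then
$$
\lim_{K\to\infty}\frac1KH(\tau_K\,|\,\theta,Y)=\min\{h,d\}.
$$
\end{prop}

\begin{proof}
The upper bound follows from (\ref{bounded}) and the number of cells. For the lower bound we may assume $h>0$. Fix $0<\kappa'<\kappa<\min\{h,d\}$ and put $\delta=b^{-K}$.

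A rotation has zero entropy. The Abramov--Rokhlin and Pinsker formulas (see \cite{Down}) therefore give
\begin{equation}\label{pinsker}
I(\theta;Y_1^K,Z_1^K)=o(K),\qquad H(Z_1^K|Y_1^K)=Kh+o(K),
\end{equation}
where $I$ denotes mutual information.

Given a value $y$ of $Y_1^K$, call a value $u$ of $Z_1^K$ {\em typical} if
$$
\PP(Z_1^k=u_1^k\,|\,Y_1^K=y)\le K^3b^{-k\kappa}\quad\mbox{for all}\ k\le K.
$$
We claim that $Z_1^K$ is typical with probability tending to $1$. By the conditional Shannon--McMillan--Breiman theorem \cite{Down}, with probability tending to $1$ the observed words satisfy $\PP(Z_1^k|\theta,Y)\le Kb^{-k\kappa}$ for all $k$. The ratio $\PP(Z_1^k|Y_1^K)/\PP(Z_1^k|\theta,Y)$ has mean at most $1$. So it exceeds $K^2$ for some $k\le K$ with probability at most $1/K$, and the claim follows.

Define $\nu_y$ by spreading the mass $\PP(Z_1^K=u|Y_1^K=y)$ uniformly over the box of $u$, for each typical $u$. Since $y$ determines the lengths of all the words, the boxes of each level $k\le K$ belong to a single grid. It follows that $\nu_y/(CK^3)$ is $\kappa$-Frostman.

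Call a cell {\em heavy} for $(\theta,y)$ if $\tau_K$ equals it with conditional probability at least $\delta^{\kappa'}$, given $\theta$ and $Y_1^K=y$. (If $\theta$ and $y$ are incompatible, no cell is heavy.) There are at most $\delta^{-\kappa'}$ heavy cells. Let $\Bk$ be the set of triples $(\theta,y,u)$ such that $u$ is typical and the image of its box under $\pi_\theta$ meets a heavy cell. For fixed $\theta$ and $y$, these boxes are covered by $C\delta^{-\kappa'}$ tubes of radius $\delta$ parallel to $e_\theta$.

Let $\PP^*$ be the product of the laws of $\theta$ and of $(Y_1^K,Z_1^K)$. Lemma~\ref{lem-proj} gives $\PP^*(\Bk)\le CK^3b^{-cK}$. By monotonicity of relative entropy,
$$
\PP(\Bk)\log\frac1{\PP^*(\Bk)}\le I(\theta;Y_1^K,Z_1^K)+\log2,
$$
so $\PP(\Bk)\to0$ by (\ref{pinsker}). Thus $\tau_K$ is heavy with probability tending to $0$, whence $H(\tau_K|\theta,Y_1^K)\ge\kappa'K-o(K)$.

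Finally, by (\ref{bounded}) and (\ref{pinsker}),
$$
H(\tau_K|\theta,Y_1^K)-H(\tau_K|\theta,Y)\le H(Z_1^K|\theta,Y_1^K)-H(Z_1^K|\theta,Y)+C=o(K).
$$
Let $\kappa'$ tend to $\min\{h,d\}$.
\end{proof}

We allow a digit process to carry jointly stationary {\bf marks} $U_n\in\{0,1\}$. Let $\Fk_n$ be the $\sigma$-algebra generated by $\theta$, $Y$ and $(t(k),X_k,U_k)_{k\le n}$.

\begin{corollary}\label{cor-slice}
Every ergodic marked digit process satisfies $H(X_1|\Fk_0)\le(h-d)^+$.
\end{corollary}

\begin{proof}
By stationarity, the chain rule and (\ref{bounded}),
\begin{align*}
K\,H(X_1|\Fk_0)&\le H(X_1^K|\Fk_0)\le H(Z_1^K|\theta,Y,\tau_K)\\
&\le H(Z_1^K|\theta,Y)-H(\tau_K|\theta,Y)+C.
\end{align*}
Divide by $K$ and apply Proposition~\ref{prop-core}.
\end{proof}

\subsection{Passing to the limit.}
Suppose that for infinitely many $N$ we are given a reduced line, non-random labels, a random point $x\in[0,1)$, and marks $U_n$ that are functions of the first $n$ digits $X_1^n$ of $x$. Let $(\theta(n),t(n))$ be the renormalized line (\ref{renorm}) of the interval of level $n$ containing $x$. It is a function of $X_1^n$, and it satisfies (\ref{intercept}). Pad the sequence $(\theta(n),t(n),Y_n,Z_n,U_n)$ on the left with constants. Then shift it by an independent uniform time $m\in\{0,\ldots,N-1\}$.

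\begin{lemma}\label{lem-limit}
Along a subsequence, the shifted sequences converge in law to a marked digit process together with its intercepts. Moreover:

{\rm (i)} the limit satisfies $H(X_1|\Fk_0)\ge\limsup\frac1NH(X_1^N)$, where the right side refers to the digits of $x$ along the subsequence;

{\rm (ii)} in almost every ergodic component of the limit, the conditional law of $X_1$ given $\Fk_0$ is the same as in the limit itself.
\end{lemma}

\begin{proof}
By compactness a limit exists, and it is stationary. Its $\theta(0)$ has law $d\theta$, so almost surely no $\theta_i(n)$ with $i\le d$ is $0$. Away from that event, the word lengths and the right side of (\ref{intercept}) are continuous functions of the sequence. Hence the defining relations persist in the limit.

Before the limit, the variables generating $\Fk_0$ are functions of $(m,X_1^m)$. The conditional entropy of the next digit given these variables is thus at least $H(X_{m+1}|m,X_1^m)=\frac1NH(X_1^N)$. The conditional entropy of a finite-valued variable given a variable in a compact metric space is upper semicontinuous in their joint law. This proves (i).

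For bounded $\Fk_0$-measurable $g$, the shifts of $g\cdot(1_{\{X_1=j\}}-\PP(X_1=j|\Fk_0))$ are bounded martingale differences. Their averages tend to $0$, so this function has mean $0$ in almost every ergodic component. Letting $g$ run over the indicators of a countable generating algebra gives (ii).
\end{proof}

\section{Proof of Propositions \ref{prop-up} and \ref{prop-low}}

\begin{proof}[Proof of Proposition~\ref{prop-up}]
Suppose that for infinitely many $N$ some line and some weights give a sum $W_N>b^{-N(d-\eps)}$. Choose an occurring array of level $N$ with probability proportional to its weight, and let $x$ be a point having that array. Use the weights as labels, and set all marks to $0$. Let $\psi(Y_n,Z_n)$ be minus the logarithm of the product of the weights of the digits in $Z_n$. For $1\le n\le N$ it takes finitely many values, all finite. The random array has entropy $\log W_N+\sum_{n\le N}\EE\psi(Y_n,Z_n)$, and this exceeds $H(X_1^N)$ by at most $\log2^d$. By Lemma~\ref{lem-limit}(i), the limit process satisfies
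\begin{equation}\label{contra}
H(X_1|\Fk_0)\ge\EE\psi(Y_1,Z_1)-d+\eps.
\end{equation}
By Lemma~\ref{lem-limit}(ii), so does one of its ergodic components, and we pass to that component.

Weights have total mass at most $1$, so $h\le H(Z_1|Y_1)\le\EE\psi$. The $i$-th word of $Z_1$ has mean length $\rho_i$, and each of its digits contributes at least $s_i/\rho_i$ to $\psi$. So $\EE\psi\ge\sum s_i\ge d$. Corollary~\ref{cor-slice} now gives $H(X_1|\Fk_0)\le\EE\psi-d$, which contradicts (\ref{contra}).
\end{proof}

For the rest of this section $\sum s_i>d$, and the labels are the sets $E_{i,k}$. We may assume that all $s_i\le1$. Then all $s_i>0$, so every $E_{i,k}$ has at least two elements.

Fix $\eps>0$. A reduced line with labels $Y_1^K$ is {\bf $K$-good} if at least $b^{-K(d+\eps)}\Pi_K$ intervals of level $K$ have property (a) of Proposition~\ref{prop-low}, with $n=K$. Let $\Gk_K$ be the interior of the set of $K$-good triples $(\theta,t,Y_1^K)$.

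\begin{lemma}\label{lem-good}
For an ergodic digit process with $h\ge d$, the probability that $(\theta,t(0),Y_1^K)\in\Gk_K$ tends to $1$ as $K\to\infty$.
\end{lemma}

Note that the digits of the process itself are not assumed to be allowed.

\begin{proof}
Define a second digit process $(\theta(n),Y_n,Z_n')$ by choosing, given $\theta$ and $Y$, all digits independently and uniformly from the sets $E_{i,k}$. It is ergodic, being a factor of the product of an ergodic system and a Bernoulli system. Its entropy $h'$ is at least $\sum s_i>d$. Denote its cell by $\tau_K'$. Proposition~\ref{prop-core} gives
\begin{equation}\label{full}
H(\tau_K|\theta,Y)=dK-o(K),\qquad H(\tau_K'|\theta,Y)=dK-o(K).
\end{equation}

\medskip
{\em Step 1: many cells are rich.} Choose an integer $q\ge4$ with $2^{3-q}\sum\rho_i<\eps/4$. In an array $\xi'$ of level $K$, call a position $(i,k)$ with $k+q\le k_i(K)$ {\em flat} if $\xi'_{i,k+1}=\cdots=\xi'_{i,k+q-2}$. Call the array {\em regular} if all its digits are allowed and it has at most $\eps K/2$ flat positions. Given $\theta$ and $Y$, a position of $Z'$ is flat with probability at most $2^{3-q}$, and these events have bounded range of dependence. So $Z_1'\ldots Z_K'$ is regular with probability tending to $1$.

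For a given cell, consider the regular arrays whose boxes have an image under $\pi_\theta$ that meets it. Call the cell {\em rich} if these arrays have at least $b^{-K(d+\eps)}\Pi_K$ distinct last rows. The set $R$ of rich cells depends only on $\theta$ and $Y$.

A given cell and a given last row are compatible with at most $C$ arrays. Each regular array has conditional probability $1/\Pi_K$, and there are at most $Cb^{dK}$ cells. Hence the probability that $Z_1'\ldots Z_K'$ is regular and $\tau_K'\notin R$ is at most $Cb^{-\eps K}$. It follows that $\PP(\tau_K'\in R)\to1$, and
$$
H(\tau_K'|\theta,Y)\le\EE\log\max\{|R|,1\}+o(K).
$$
By (\ref{full}), there are $\eps_K\to0$ such that, with probability tending to $1$, the proportion of rich cells is at least $b^{-\eps_KK}$.

\medskip
{\em Step 2: the cell $\tau_K$ is close to a rich cell.} Identify cells with their strings of digits, and put $\eta=\eps/(4q+4)$. In a product of $p$ finite probability spaces, two sets at Hamming distance at least $u$ have measures whose product is at most $e^{-u^2/p}$; see \cite{Marton}. So, on the event of Step 1 and for large $K$, the cells at distance greater than $\eta K$ from $R$ make up a proportion at most $b^{-cK}$, where $c>0$ is independent of $K$. Let $p_K$ be the probability that this event occurs and $\tau_K$ is such a cell. Then
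$$
H(\tau_K|\theta,Y)\le dK-cKp_K+C,
$$
so $p_K\to0$ by (\ref{full}). Thus, with probability tending to $1$, the cell $\tau_K$ differs from some rich cell $\tau$ in at most $\eta K$ digits.

\medskip
{\em Step 3: such a line is good.} Take one of the last rows counted for $\tau$, and let $I$ be its interval. Choose a regular array $\xi'$ with this last row, and a point $z'$ of its box with $t':=\pi_\theta(z')\in\tau$. On the line with parameters $\theta$ and $t=t(0)$ we have, for $x\in I$ and $i\le d$,
\begin{equation}\label{shadow}
z_i(x)\equiv z_i'+(t_i-t_i')+a_i^{-\theta_i}(x-z_r')\pmod1.
\end{equation}
The last term has modulus at most $a_i^{-k_i(K)}$.

Call $(i,k)$ {\em safe} if $k+q\le k_i(K)$, the position is not flat in $\xi'$, and $\tau_K$ and $\tau$ agree at $(i,k),\ldots,(i,k+q)$. For a safe position, multiply (\ref{shadow}) by $a_i^{k-1}$. Each of the last two terms is then within $a_i^{-q-1}$ of an integer. The first term lies, modulo $1$, in the interval $[\xi'_{i,k}/a_i,(\xi'_{i,k}+1)/a_i]$. It is at distance at least $a_i^{-q+1}$ from the endpoints, because the position is not flat. Hence $\xi_{i,k}(x)=\xi'_{i,k}$, and this digit is allowed.

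For large $K$, the number of unsafe positions in the first $d$ rows is at most $dq+\eps K/2+(q+1)\eta K\le\eps K$. So $I$ has property (a), and the line is $K$-good. Almost surely the integers $k_i(n)$, $n\le K$, are locally constant near $\theta$. Since $2a_i^{-q-1}<a_i^{-q+1}$, the conclusion persists under small changes of $\theta$ and $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-low}]
Given a reduced line, labels and $N$, we construct a random interval of level $N$. Start with $[0,1)$. Suppose that we have reached an interval of level $m<N$, and consider its renormalized line with the inherited labels.
\begin{itemize}
\item If it lies in $\Gk_K$ for some $1\le K\le N-m$, take the least such $K$. Move to a uniformly chosen subinterval of level $m+K$ among those with property (a) for the renormalized line.
\item Otherwise take a {\bf free step}: choose the next digit $X_{m+1}$ uniformly from $E_{r,m+1}$.
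\end{itemize}
Let $x$ be the left endpoint of the final interval. Put $U_m=1$ if a free step is taken at level $m$, and $U_m=0$ otherwise. This is a function of $X_1^m$.

We claim that the expected number of free steps is $o(N)$, uniformly in the line and the labels. If not, Lemma~\ref{lem-limit} gives a limit process with $\PP(U_0=1)>0$. Since $\Gk_K$ is open, for each $K$ we have
\begin{equation}\label{never}
\PP\bigl(U_0=1,\ (\theta,t(0),Y_1^K)\in\Gk_K\bigr)\le\lim_{N\to\infty}K/N=0.
\end{equation}
On $\{U_0=1\}$, the conditional law of $X_1$ given $\Fk_0$ is uniform on $E_{r,1}$. Indeed, this holds before the limit, and it can be tested against continuous functions. By Lemma~\ref{lem-limit}(ii), some ergodic component has this property, satisfies (\ref{never}) for all $K$, and has $\PP(U_0=1)>0$. In that component $H(X_1|\Fk_0)>0$, so $h>d$ by Corollary~\ref{cor-slice}. Now Lemma~\ref{lem-good} contradicts (\ref{never}), and the claim is proved.

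So for large $N$, with probability at least $1/2$ there are at most $\eps N$ free steps. A free step creates at most $C$ forbidden digits, none in row $r$, and it multiplies $\Pi_m$ by at most $C$. Each outcome with at most $\eps N$ free steps therefore has at most $(C+1)\eps N$ forbidden digits, and has probability at most $C^{\eps N}b^{N(d+\eps)}/\Pi_N$. Hence there are at least $\frac12C^{-\eps N}b^{-N(d+\eps)}\Pi_N$ such outcomes. For small $\eps$ this number tends to infinity, because $\Pi_N\ge C^{-1}b^{N\sum s_i}$. At most $d$ intervals violate (b), since a reduced line has slopes at most $1$. As $C$ does not depend on $\eps$, the proposition follows.
\end{proof}

\section{Proof of the main theorems}

Logarithms are natural again. We fix a line, and let $\Theta$ be the coset containing $\theta \bmod 1$. We shall often cut the rows into consecutive {\bf blocks} of length $M$. This amounts to replacing the bases $a_i$ by $a_i^M$ and $\theta$ by $\theta/M$, so all the results above apply to blocks.

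\subsection{Coupled weights.}
Let the weight $w_{i,k}(\cdot\,|\,j_1,\ldots,j_{i-1})$ at $(i,k)$ depend on the digits in the earlier rows of column $k$. For large $n$ we have $k_1(n)\ge\cdots\ge k_r(n)$, so the product of the weights over an array of level $n$ is well defined. Its sum over all conceivable arrays is at most $1$. Let $W_n$ be its sum over the arrays that occur on the line.

\begin{lemma}\label{lem-adapt}
Suppose that $\sum s_i\ge d$ and that the weights come from fixed finite families. Then for every $\eps>0$,
\begin{equation}\label{tube}
W_n\le C_\eps b^{-n(d-\eps)}\quad\mbox{for all large}\ n,
\end{equation}
uniformly in the choice of the weights.
\end{lemma}

\begin{proof}
Fix a level $K$ at which Proposition~\ref{prop-up} holds. For large $n$ we have $k_i(n+K)\le k_{i-1}(n)$ for all $i\ge2$. An array of level $n$ then determines all the weights used between levels $n$ and $n+K$. It also determines a renormalized line, on which all its occurring extensions occur. Hence $W_{n+K}\le b^{-K(d-\eps)}W_n$.
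\end{proof}

The next lemma uses the averaging over scales of \cite{McM,KPS}.

\begin{lemma}\label{lem-dim}
Suppose that the weights do not depend on $k$, and that (\ref{tube}) holds for every $\eps>0$. For $j\in\Ak$ put
$$
\chi_i(j)=-\log_{a_i}w_i(j_i\,|\,j_1,\ldots,j_{i-1}),\qquad\chi=\chi_1+\cdots+\chi_r.
$$
Denote by $\xi_k(x)$ the $k$-th column of $\xi(x)$. Then for every $s\in\R$,
$$
\dim_H\Bigl\{x:\ \limsup_{n\to\infty}\frac1n\sum_{k\le n}\chi(\xi_k(x))\le s\Bigr\}\le(s-d)^+.
$$
\end{lemma}

\begin{proof}
For $x$ in this set, the functions $g_i(u)=u^{-1}\sum_{k\le u}\chi_i(\xi_k(x))$ are bounded. The array of level $n$ of $x$ has weight $b^{-n(\sum_ig_i(\rho_in)+o(1))}$. Since
$$
\int_0^Tg_i(\rho_ie^v)\,dv=\int_0^Tg_i(e^v)\,dv+O(1),
$$
we have $\liminf_n\sum_ig_i(\rho_in)\le s$. So for infinitely many $n$ this weight is at least $b^{-n(s+\eps)}$. By (\ref{tube}), at most $C_\eps b^{n(s-d+2\eps)}$ intervals of level $n$ carry such an array. Taking all of them for $n\ge n_0$ gives the required covers.
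\end{proof}

\subsection{Coupled constraints.}
An {\bf $M$-rule} assigns to the $k$-th block of row $i$ a set $E_{i,k}\subset\Ak_i^M$ of at least $a_i^{Ms_i}$ allowed words. This set may depend on the $k$-th blocks of the earlier rows, and we write $E_{i,k}(x)$ for its value at $\xi(x)$. For $n$ divisible by $M$, the blocks {\bf read by level} $n$ are those with $kM\le\theta_i+n\rho_i$.

Fix $\lambda<1$ with $\lambda\rho_i>\rho_{i+1}$ for all $i\le d$. An interval of level $n$ is {\bf settled} if the digits $\xi_{i,k}$ with $k\le\lambda\rho_in$ are constant on it. All but $O(b^{\lambda n})$ intervals of level $n$ are settled.

\begin{lemma}\label{lem-step}
Suppose that $\sum s_i>d$. Fix $M$ and $\eps>0$, and let $L$ be a sufficiently large multiple of $M$. There is $n_0$ such that the following holds for every $M$-rule, every multiple $n\ge n_0$ of $M$, and every settled interval $I$ of level $n$.

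For the blocks read between levels $n$ and $n+L$, the sets $E_{i,k}(x)$ do not depend on $x\in I$. Moreover, $I$ contains at least $b^{-L(d+\eps)}\prod|E_{i,k}|$ settled intervals of level $n+L$, the product being over these blocks, at each point of which at most $\eps L/M$ of these blocks are forbidden, none in row $r$.
\end{lemma}

\begin{proof}
The first assertion holds because $\theta_i+\rho_i(n+L)\le\lambda\rho_{i-1}n$ for large $n$. Apply Proposition~\ref{prop-low} to the bases $a_i^M$, the renormalized line of $I$, and level $L/M$. By property (b), all the blocks read by level $n$ are constant on each resulting interval. Such an interval is settled as soon as $\theta_i+\rho_in-M\ge\lambda\rho_i(n+L)$ for all $i$.
\end{proof}

We call these intervals the {\bf children} of $I$. If $\eps$ is small and $L$ is large, there are at least two. Start from a settled interval of a fixed large level $n_0\in M\N$, iterate the lemma, and divide the mass equally among children. This gives a non-atomic probability measure $Q$. For $n\in n_0+L\N$, each constructed interval $I$ of level $n$ and each $x\in I$, we have
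\begin{equation}\label{mass}
Q(I)\le C\,b^{n(d+\eps)}\prod|E_{i,k}(x)|^{-1}.
\end{equation}
The product is over the blocks read by level $n$, and at most $\eps n/M+C$ of them are forbidden. The constant $C$ does not depend on the rule.

\begin{lemma}\label{lem-types}
Let $\mu$ be invariant and $\eps>0$. For all large multiples $M$ of some integer, there is a nonempty set $B\subset\Ak^M$ with the following properties.

{\rm (a)} In each word of $B$, the frequency of each word of length at most $1/\eps$ is within $\eps$ of its $\mu$-measure.

{\rm (b)} If $u_1,\ldots,u_{i-1}$ are the first rows of a word of $B$, then the words of $B$ with these first rows have at least $a_i^{M(\gamma_i(\mu)-\eps)}$ distinct $i$-th rows.
\end{lemma}

\begin{proof}
Take a large $\ell$ and a rational probability vector $p$ on $\Ak^\ell$ close to the marginal of $\mu$. Let $B$ consist of the concatenations of $M/\ell$ words in which the proportions are exactly $p$. Then (a) follows from the invariance of $\mu$. The number in (b) is a quotient of multinomial coefficients. By Stirling's formula its logarithm is $\frac M\ell(H(p_{\le i})-H(p_{\le i-1}))+o(M)$, where $p_{\le i}$ is the marginal on the first $i$ rows. Finally, $H(p_{\le i})/\ell$ is as close as we wish to $h_i(\mu)$.
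\end{proof}

The {\bf rule of $B$} allows the $i$-th rows described in (b). If $u_1,\ldots,u_{i-1}$ do not begin a word of $B$, it allows every $i$-th row. A word of $\Ak^M$ with no forbidden row belongs to $B$.

\subsection{Conclusion of the proofs.}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th-gen}]
We may assume $D:=D(\mu)>d$. Choose $\eps_j\downarrow0$ with $(r+2)\eps_0<D-d$. Take $B_j\subset\Ak^{M_j}$ from Lemma~\ref{lem-types} for $\eps_j$, with $M_j\to\infty$ and $M_{j-1}$ dividing $M_j$. For $j\ge1$, take $L_j$ from Lemma~\ref{lem-step} for $M_j$, $\eps_j$ and $s_i=\gamma_i(\mu)-\eps_{j-1}$. We choose it so large that there are always at least
\begin{equation}\label{children}
b^{L_j(D-d-(r+2)\eps_{j-1})}
\end{equation}
children. Put $L_0=1$. Let $R_j$ be multiples of $L_{j-1}L_j$ that increase rapidly; in particular, $R_j$ exceeds the corresponding $n_0$, and $L_j/R_j\to0$.

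Fix an integer $c>\rho_1$. Cut the columns in $(cR_j,cR_{j+1}]$ into words of length $M_j$. Our aim is that most of these words belong to $B_j$.

Start from a settled interval of level $R_1$. Between levels $R_j$ and $R_{j+1}$, apply Lemma~\ref{lem-step} in steps of length $L_j$ with the following $M_j$-rule. Beyond column $cR_j$, use the rule of $B_j$. Up to that column, use the rule of $B_{j-1}$ on each sub-block of length $M_{j-1}$. For $j\ge2$, all the blocks read during this stage lie in columns $(cR_{j-1},cR_{j+1}]$. So the rule used for a column does not depend on the stage at which it is read. Since $M_{j-1}$ divides $M_j$, no position is skipped at a change of stage.

Let $x$ belong to a constructed interval of every generation. Apart from finitely many exceptions, a word that misses its set $B_j$ has a row lying in a forbidden block. The first $n$ columns are read in steps that begin at levels at most $n$. In a step of length $L_j$, the forbidden blocks have total length at most $\eps_jL_j$. Hence the failed words cover $o(n)$ of the first $n$ columns. By Lemma~\ref{lem-types}(a), and because $M_j/R_j\to0$, we have $x\in G(\mu)$.

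Divide the mass equally among children. By (\ref{children}) and $L_j/R_j\to0$, each interval of level $n$ has mass at most $b^{-n(D-d-o(1))}$. The resulting measure is carried by $G(\mu)$, and the mass distribution principle completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th-gen}]
Let $\mu$ be ergodic and write $\gamma_i=\gamma_i(\mu)$. Choose $s_i>\gamma_i$ with $\sum s_i\ge d$, and $\eps\in(0,1)$ with $\gamma_i+3\eps<s_i$. It suffices to show that $\dim_HG(\mu)\le\sum s_i-d$.

Let $M'=M-\lfloor\eps M\rfloor$. Call a word of length $M'$, with rows $u_1,\ldots,u_r$, {\em typical} if it has positive measure and
$$
\mu[u_1,\ldots,u_i]\ge a_i^{-M'(\gamma_i+\eps)}\mu[u_1,\ldots,u_{i-1}]\quad\mbox{for all}\ i.
$$
By the Shannon--McMillan--Breiman theorem, the measure $\eta_M$ of the atypical words tends to $0$. Call a word of length $M$ {\em fair} if it has a typical subword of length $M'$. An unfair word contains at least $\eps M$ occurrences of atypical words. So when $\xi(x)$, for $x\in G(\mu)$, is cut into words of length $M$, the unfair ones have upper frequency at most $\eta_M/\eps$.

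Given the first $i-1$ rows, the number of $i$-th rows of fair words is at most $Ma_i^{\eps M}a_i^{M(\gamma_i+\eps)}$, which is at most $a_i^{Ms_i}$ for large $M$. Give each of them weight $\frac12a_i^{-Ms_i}$, and give every other $i$-th row weight $\frac12a_i^{-M(1+s_i)}$. Lemmas~\ref{lem-adapt} and \ref{lem-dim} for the bases $a_i^M$ yield
$$
\dim_HG(\mu)\le\sum s_i-d+\frac rM+\frac{r\eta_M}\eps.
$$
Let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-spec}]
Part (i) follows from Theorem~\ref{th-gen}, since $G(\mu)\subset E(\int\Phi\,d\mu)$.

For the upper bounds, put $f=\langle\beta,\Phi\rangle$ and $\Lambda(\beta)=\max_\mu(D(\mu)+\int f\,d\mu)$. For $u\in\Ak^M$ with rows $u_1,\ldots,u_r$, let $\phi_r(u)=\frac1MS_Mf(u000\ldots)$. Define recursively
$$
\phi_{i-1}(u_1,\ldots,u_{i-1})=\frac1M\log_{a_i}\sum_{u_i}a_i^{M\phi_i(u_1,\ldots,u_i)},\qquad w_i=a_i^{M(\phi_i-\phi_{i-1})}.
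$$
The $w_i$ are conditional probabilities, and for the bases $a_i^M$ we have $\chi=\phi_0-\phi_r$. Let $\mu_M$ be the invariant measure obtained by concatenating independent words with law $\prod w_i$ and averaging over $M$ shifts. Then $D(\mu_M)$ is the mean of $\chi$. By uniform continuity of $f$,
$$
\phi_0=D(\mu_M)+\int f\,d\mu_M+o(1)\le\Lambda(\beta)+o(1)\qquad(M\to\infty).
$$
On $E(\alpha)$, the upper limit of the averages of $\chi$ is at most $\phi_0-\langle\beta,\alpha\rangle+o(1)$. So if (\ref{tube}) holds for these weights for all $M$, Lemma~\ref{lem-dim} gives
\begin{equation}\label{legendre}
\dim_HE(\alpha)\le\bigl(\Lambda(\beta)-\langle\beta,\alpha\rangle-d\bigr)^+.
\end{equation}

Changing $u_i$ changes $\phi_r$, and hence $\phi_i$, by at most $\osc_if$. Therefore $w_i\le a_i^{-M(1-\osc_if)}$. Under the hypothesis of (ii), Lemma~\ref{lem-adapt} applies, and $\Lambda(\beta)-\langle\beta,\alpha\rangle=F(\alpha)$. This proves (\ref{spec}).

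Now let $\Phi$ be real, H\"older and not cohomologous to a constant, with uniform mean $\alpha_0$. The ordinary equilibrium state of $s\Phi$ has mean $\alpha_0+cs+O(s^2)$, with $c>0$, and entropy $\log|\Ak|-O(s^2)$; see \cite{PP}. Since $r-D(\mu)\le(\log|\Ak|-h_r(\mu))/\log a_1$, we get
$$
r-O(|\alpha-\alpha_0|^2)\le F(\alpha)\le r
$$
near $\alpha_0$. By concavity, the slopes of $F$ tend to $0$ as $\alpha\to\alpha_0$. This completes (ii).

For (iii), note that a given array of level $n$ occurs for a set of $t$ of measure at most $Cb^{-dn}$. Thus $\int W_n\,dt\le Cb^{-dn}$, with no condition on the $s_i$. By the Borel--Cantelli lemma, (\ref{tube}) holds for almost every $t$. So for almost every $t$, inequality (\ref{legendre}) holds for all rational $\beta$ and all $\alpha$. By convex duality and the continuity of $\Lambda$, the infimum of $\Lambda(\beta)-\langle\beta,\alpha\rangle$ over rational $\beta$ is $F(\alpha)$.
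\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-press}]
Changing $n$ by a bounded amount changes the integral by a bounded factor, so we may restrict $n$ to an arithmetic progression. Let $p$ be the law on $\Ak^M$ proportional to $\exp S_Mf(u000\ldots)$. Its normalizing constant is $e^{M(P(f)+o(1))}$. Given the earlier rows, each value of row $i$ has probability at most $a_i^{-Ms_i}$, where $s_i=1-\osc_if/\log a_i$ and $\sum s_i>d$.

Use these conditional probabilities as weights in the first $n$ columns, and uniform weights afterwards. The array of level $n$ of $x$ then has weight at least
$$
C^{-1}\exp\bigl(S_nf(\xi(x))-nP(f)-n\eta_M\bigr)\,b^{-rn}|\Ak|^n,
$$
where $\eta_M\to0$. Each array occurs on a set of length at most $b^{-n}$. Lemma~\ref{lem-adapt} now gives the upper bound.

For the lower bound, let $\mu$ be invariant with $D(\mu)>d$. Take $B$ from Lemma~\ref{lem-types} for a small $\eps$ and a large $M$. Impose the rule of $B$ in the first $n$ columns, and allow everything afterwards. By (\ref{mass}), the constructed intervals of level $n$ have total length at least
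$$
C^{-1}b^{-n}b^{-n(d+\eps)}\prod_ia_i^{n(\gamma_i(\mu)-\eps)+n(\rho_i-1)}=C^{-1}e^{n(h_r(\mu)-\log|\Ak|-O(\eps))}.
$$
On them, for large $n$, the average $\frac1nS_nf$ differs from $\int f\,d\mu$ by an amount that tends to $0$ with $\eps$. So the lower limit is at least $h_r(\mu)+\int f\,d\mu-\log|\Ak|$. Finally, take for $\mu$ the invariant measure built from independent words with law $p$. It has $D(\mu)\ge\sum s_i>d$, and $h_r(\mu)+\int f\,d\mu\to P(f)$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-matrix}]
Here $r=2$ and the line is the diagonal. Put $S=\sum m_i^{\log_ba}$, and consider the probability vectors
$$
p^H_i=m_i^{\log_ba}/S,\qquad p^B_i=m_i/|A|,\qquad p^U_i=1/a.
$$
All their entries are at most $\max m_i/|A|$. In the second row use the weights $w_2(j|i)=A(i,j)/m_i$. By (\ref{hyp}), Lemma~\ref{lem-adapt} applies with any of these vectors in the first row.

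With $p^H$ in the first row, $\chi=\log_aS$ on all pairs with $A(i,j)=1$. So Lemma~\ref{lem-dim} gives $\dim_H(\Xi_A)\le\log_aS-1$. Next use $p^B$ in the first $n$ columns and $p^U$ afterwards. The array of level $n$ of any point of $\Xi_A$ has weight $|A|^{-n}a^{n-k_1(n)}\ge(a/(b|A|))^n$. So $\Xi_A$ meets at most $C_\eps b^{\eps n}(|A|/a)^n$ intervals of level $n$. This is the upper bound for the Minkowski dimension.

For the lower bounds, let $p,p'$ be among the three vectors, and define an $M$-rule as follows. In the first row, allow the words of a fixed composition approximating $p$ in the first $n$ columns, and of a fixed composition approximating $p'$ afterwards. In the second row, allow all words compatible with the first row under $A$. Since $H(p),H(p')\ge\log(|A|/\max m_i)$, condition (\ref{hyp}) permits $s_1+s_2>1$ when $M$ is large.

Start the construction from the settled interval $[0,b^{-n_0})$. Since $A(0,0)=1$ and no block of the second row is ever forbidden, the measure $Q$ is carried by $\Xi_A$. At most $\eps n/M+C$ blocks of the first row are forbidden. So (\ref{mass}) gives, for the constructed intervals of level $n$,
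$$
-\log_bQ(I)\ge n\Bigl(\frac{H(p)+(\rho_1-1)H(p')+\sum p_i\log m_i}{\log b}-1-2\eps-\eta_M\Bigr)-C,
$$
where $\eta_M\to0$.

For $p=p'=p^H$ the rule does not depend on $n$, and the fraction equals $\log_aS$. The mass distribution principle gives the Hausdorff dimension. For $p=p^B$ and $p'=p^U$ the fraction equals $1+\log_b(|A|/a)$. This bounds from below the number of intervals of level $n$ meeting $\Xi_A$, for all $n\in n_0+L\N$, and gives the Minkowski dimension. The last assertion follows from the strict concavity of $u\mapsto u^{\log_ba}$.
\end{proof}

\section{Concluding remarks}

1. We have not proved (\ref{spec}) on the diagonal for all $\alpha$. A point of $E(\alpha)$ may pass through long ranges of levels on which its digits have total normalized entropy less than $d$. On a typical line the number of surviving intervals decreases along such a range. Corollary~\ref{cor-slice} shows only that it does not grow. The same difficulty is the reason for (\ref{hyp}) in the upper bounds of Theorem~\ref{th-matrix}, and for the ergodicity assumption in Theorem~\ref{th-gen}.

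\medskip

2. Propositions~\ref{prop-up} and \ref{prop-low} are proved by compactness and give no rates. In particular, they do not decide whether $\Xi_{2,3}$ has positive Hausdorff measure in its dimension.

\begin{thebibliography}{99}

\bibitem{Al} A. Algom, Slicing theorems and rigidity phenomena for self-affine carpets, {\em Proc. Lond. Math. Soc.} {\bf 121} (2020), 312--353.

\bibitem{AW} A. Algom and M. Wu, Improved versions of some Furstenberg type slicing theorems for self-affine carpets, arXiv:2107.02068.

\bibitem{Au} T. Austin, A new dynamical proof of the Shmerkin--Wu theorem, {\em J. Mod. Dyn.} {\bf 18} (2022), 1--11.

\bibitem{BF} J. Barral and D.-J. Feng, Weighted thermodynamic formalism on subshifts and applications, {\em Asian J. Math.} {\bf 16} (2012), 319--352.

\bibitem{Bedf} T. Bedford, {\em Crinkly curves, Markov partitions and dimension}, Ph.D. thesis, University of Warwick, 1984.

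\bibitem{BC} T. F. Bloom and E. Croot, Integers with small digits in multiple bases, arXiv:2509.02835.

\bibitem{CS} E. Corso and P. Shmerkin, Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing in $\R^d$, arXiv:2409.04608.

\bibitem{CMS} E. Croot, H. Mousavi and M. Schmidt, On a conjecture of Graham on the $p$-divisibility of central binomial coefficients, {\em Mathematika} {\bf 70} (2024).

\bibitem{Down} T. Downarowicz, {\em Entropy in Dynamical Systems}, Cambridge University Press, 2011.

\bibitem{EGRS} P. Erd\H{o}s, R. L. Graham, I. Z. Ruzsa and E. G. Straus, On the prime factors of $\binom{2n}{n}$, {\em Math. Comp.} {\bf 29} (1975), 83--92.

\bibitem{Fan} A.-H. Fan, Some aspects of multifractal analysis, in {\em Geometry and Analysis of Fractals}, Springer, 2014; arXiv:1411.4684.

\bibitem{FLM} A.-H. Fan, L. Liao and J.-H. Ma, Level sets of multiple ergodic averages, {\em Monatsh. Math.} {\bf 168} (2012), 17--26.

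\bibitem{FSW} A.-H. Fan, J. Schmeling and M. Wu, Multifractal analysis of some multiple ergodic averages, {\em Adv. Math.} {\bf 295} (2016), 271--333.

\bibitem{Furst} H. Furstenberg, Intersections of Cantor sets and transversality of semigroups, in {\em Problems in Analysis}, Princeton University Press, 1970, 41--59.

\bibitem{GGW} S. Gan, S. Guo and H. Wang, A restricted projection problem for fractal sets in $\R^n$, {\em Camb. J. Math.} {\bf 12} (2024); arXiv:2211.09508.

\bibitem{KP} R. Kenyon and Y. Peres, Measures of full dimension on affine-invariant sets, {\em Ergodic Theory Dynam. Systems} {\bf 16} (1996), 307--323.

\bibitem{KPS} R. Kenyon, Y. Peres and B. Solomyak, Hausdorff dimension for fractals invariant under the multiplicative integers, {\em Ergodic Theory Dynam. Systems} {\bf 32} (2012), 1567--1584.

\bibitem{Marton} K. Marton, A simple proof of the blowing-up lemma, {\em IEEE Trans. Inform. Theory} {\bf 32} (1986), 445--446.

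\bibitem{McM} C. McMullen, The Hausdorff dimension of general Sierpi\'nski carpets, {\em Nagoya Math. J.} {\bf 96} (1984), 1--9.

\bibitem{PP} W. Parry and M. Pollicott, Zeta functions and the periodic orbit structure of hyperbolic dynamics, {\em Ast\'erisque} {\bf 187--188} (1990).

\bibitem{PSSS} Y. Peres, J. Schmeling, S. Seuret and B. Solomyak, Dimensions of some fractals defined via the semigroup generated by 2 and 3, {\em Israel J. Math.} {\bf 199} (2014), 687--709.

\bibitem{PS} Y. Peres and B. Solomyak, Dimension spectrum for a nonconventional ergodic average, {\em Real Anal. Exchange} {\bf 37} (2011/12), 375--388.

\bibitem{Sh} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, {\em Ann. of Math.} {\bf 189} (2019), 319--391.

\bibitem{Wu} M. Wu, A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets, {\em Ann. of Math.} {\bf 189} (2019), 707--751.

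\end{thebibliography}

\end{document}
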